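\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Rolle's theorem fails along a helix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Azagra and Jim\'enez-Sevilla proved that every infinite-dimensional
Banach space with a $C^p$ smooth (Lipschitz) bump function has one
with no critical point in the interior of its support. We give a
short proof of this theorem, Lipschitz case included, which uses only
Riesz's lemma and polar coordinates in the plane. The new bump is
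defined by an explicit formula: the old one is slid along a bounded
helix of infinite length, and its height is raised as it goes. The
same helix also yields their results on deleting diffeomorphisms and
on bumps with starlike support.
\end{abstract}

\maketitle

\section[Introduction]{Introduction and main results}

A differentiable function on $\R^n$ with bounded nonempty support
attains a nonzero extreme value, and so has a critical point in the
interior of its support. This form of Rolle's theorem depends on
compactness, and Shkarin \cite{Shk} showed that it fails in many
infinite-dimensional spaces, the superreflexive ones among them.
Azagra, G\'omez and Jaramillo \cite{AGJ} found more such spaces, and
conjectured that it fails in every infinite-dimensional Banach space
in which it is not vacuous, that is, in every one with a smooth bump
function. Arguments based on smooth norms cannot decide this, because
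a space may have a smooth bump and no equivalent smooth norm
\cite{Hay}. The conjecture was proved by Azagra and
Jim\'enez-Sevilla \cite{AJ}; see also their survey \cite{AJ2}.

Throughout, spaces are real, derivatives are Fr\'echet derivatives,
and $p\in\{1,2,\dots,\infty\}$. A \emph{bump} is a real function $f$
whose support, $\supp f=\overline{\{f\neq0\}}$, is bounded and
nonempty. The words in parentheses in the next statement and its proof
are to be either all read or all omitted.

\begin{thm}[Azagra--Jim\'enez-Sevilla]\label{main}
If an infinite-dimensional Banach space $X$ has a $C^p$ smooth
(Lipschitz) bump, then it has a $C^p$ smooth (Lipschitz) bump
$f:X\to[0,1]$ such that $f'(x)\neq0$ for all $x\in\inte(\supp f)$.
\end{thm}

The purpose of this note is to give a simpler proof. The original one
builds a bounded, infinitely long ``twisted tube'' by moving a
hyperplane along a curve so that it stays transversal to the curve.
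This takes a basic sequence, a smooth path of linear isomorphisms of
$X$ with uniform bounds on the isomorphisms, their inverses and their
derivatives, and a quantitative implicit function argument
\cite[Theorem 2.1 and Lemma 2.2]{AJ}. We know of no other proof of the
full theorem. Related later constructions assume more about the space:
smooth partitions of unity in \cite{AM}, a smooth norm and an
unconditional basis in \cite{GB}, and an inner product in \cite{DG},
where a tube is built from a path of rotations.

The closest antecedent of our argument is \cite[Remark 2.3]{AJ}, which
sketches a short proof of the non-Lipschitz case by translating a bump
along a curve while increasing its height. We borrow that idea, and a
curve of the same kind. There the curve is parametrized by a linear
coordinate of $X$, so an infinite length has to be covered in a bounded
time, and the Lipschitz property is lost. Our contribution is to
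parametrize the curve by an \emph{angle}. An angle can grow forever in
a bounded region, so the speed can stay bounded. Both the path of
isomorphisms and the implicit function argument then become
unnecessary.

The construction also recovers the companion results
\cite[Corollary 1.2, Theorems 1.5 and 3.1]{AJ}. By a \emph{bounded
$C^p$ starlike body} we mean, up to translation, a bounded set
$A=\{q_A\le1\}$, where $q_A:X\to[0,\infty)$ is continuous, positively
homogeneous, and $C^p$ smooth off the origin.

\begin{thm}[Azagra--Jim\'enez-Sevilla]\label{companion}
Let $X$ be an infinite-dimensional Banach space with a $C^p$ smooth
bump.
\begin{itemize}
\item[(1)] In both versions of Theorem \ref{main}, $f$ can be chosen so
that $\{f>0\}$ is contractible.
\item[(2)] There are a nonempty closed contractible subset $D$ of the
unit ball and a $C^p$ diffeomorphism $\Phi:X\to X\setminus D$ which is
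the identity outside that ball.
\item[(3)] Every bounded $C^p$ starlike body $A\subset X$ is the support
of a $C^p$ smooth bump with no critical point in $\inte A$.
\end{itemize}
\end{thm}

Section 2 contains the whole proof of Theorem \ref{main}. Section 3,
which is not needed for it, proves Theorem \ref{companion}.

\section[Proof]{The proof}

Write $X$ as the product of a subspace $Y$ and a plane $\C$, and
consider a helix $t\mapsto(\gamma(t),e^{it})$. The helix can be bounded
and still keep its turns a fixed distance apart, because at each turn
$\gamma$ can move into a new dimension of $Y$. We let a small bump
travel along the helix with strictly increasing height. The resulting
function has a nonzero derivative in the direction of travel wherever
it is nonzero, and the different turns never interfere.

The infinite dimension of $X$ is used only through the following
lemma, which is proved right after the theorem.

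\begin{lem}\label{curve}
In every infinite-dimensional normed space $Y$ there is a bounded,
Lipschitz, $C^\infty$ curve $\gamma:\R\to Y$ such that
\[
\|\gamma(t)-\gamma(s)\|\ge1
\quad\text{whenever } s,t\ge0 \text{ and } |t-s|\ge2 .
\]
\end{lem}

\begin{center}
{\bf Proof of Theorem \ref{main}.}
\end{center}

Split off a two-dimensional subspace and write $X=Y\times\C$, with $\C$
regarded as a real plane. The statement is unaffected by equivalent
renormings, so we give all products the sum norm. Let $\gamma$ be the
curve in $Y$ provided by Lemma \ref{curve}. After translating and
rescaling the given bump, we have a $C^p$ (Lipschitz) function
$b:X\to\R$ with
\begin{equation}\label{b}
b(0)=1,\qquad b(x)=0\quad\text{for }\|x\|\ge\tfrac13 .
\end{equation}
Put $\theta(t)=e^{-1/t}$ for $t>0$ and $\theta(t)=0$ for $t\le0$. Then
$\theta:\R\to[0,1]$ is $C^\infty$ and Lipschitz, and $\theta'>0$ on
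$(0,\infty)$.

\medskip\noindent
\emph{Step 1: slide the bump.} On $Y\times\R\times\R$ define
\[
g(y,r,t)=\theta(t)\,b\big(y-\gamma(t),\,r-1\big).
\]
This function is $C^p$ (and Lipschitz, as a product of two bounded
Lipschitz functions). At a point where $g(y,r,t)\neq0$ we have
\begin{equation}\label{where}
t>0,\qquad \|y-\gamma(t)\|<\tfrac13,\qquad |r-1|<\tfrac13,
\end{equation}
and $g'(y,r,t)\neq0$, because by the chain rule
\[
g'(y,r,t)\big(\gamma'(t),0,1\big)
=\theta'(t)\,b\big(y-\gamma(t),\,r-1\big)\neq0 .
\]

\medskip\noindent
\emph{Step 2: make it periodic.} Let
\[
G(y,r,t)=\sum_{k\in\Z}g(y,r,t+2\pi k).
\]
On a set of diameter less than $\frac13$, all the terms but at most one
vanish identically. Indeed, suppose that the $k$th term is nonzero at
$(y,r,t)$ and the $l$th is nonzero at $(\bar y,\bar r,\bar t)$, both
points being in the set. By \eqref{where}, the numbers $t+2\pi k$ and
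$\bar t+2\pi l$ are positive, and
\[
\|\gamma(t+2\pi k)-\gamma(\bar t+2\pi l)\|
<\tfrac13+\|y-\bar y\|+\tfrac13<1 .
\]
By Lemma \ref{curve} these numbers differ by less than $2$. Hence
$2\pi|k-l|<2+\frac13$, and $k=l$.

Thus $G$ coincides near every point with a translate of $g$. It follows
that $G$ is $C^p$ (with bounded derivative), and that $G'\neq0$
wherever $G\neq0$.

\medskip\noindent
\emph{Step 3: wind it up.} Since $G$ is $2\pi$-periodic in $t$ and
vanishes for $r\le\frac23$, the formula
\[
F(y,re^{it})=G(y,r,t)\qquad(y\in Y,\ r\ge0,\ t\in\R)
\]
defines a function $F:X\to\R$, which vanishes for $r\le\frac23$. On the
region $r>\frac12$ the polar coordinates $(r,t)$ are $C^\infty$ local
coordinates of the plane, and their gradients have lengths $1$ and
$1/r<2$. Therefore $F$ is $C^p$ on $X$ (with bounded derivative, hence
Lipschitz), and
\begin{equation}\label{key}
F(x)\neq0\ \Longrightarrow\ F'(x)\neq0 .
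\end{equation}
The support of $F$ is bounded, by \eqref{where} and the boundedness of
$\gamma$. Also, $F(\gamma(1),e^{i})=\theta(1)b(0)=1/e>\frac14$.

\medskip\noindent
\emph{Step 4: cut at a positive level.} Set
\[
f(x)=\theta\big(F(x)-\tfrac14\big).
\]
Then $f:X\to[0,1]$ is a $C^p$ (Lipschitz) bump, and $F\ge\frac14$ on
$\supp f$. Let $x\in\inte(\supp f)$. By \eqref{key}, $F'(x)\neq0$. In
particular $x$ is not a local minimum of $F$, so $F(x)>\frac14$.
Consequently
\[
f'(x)=\theta'\big(F(x)-\tfrac14\big)F'(x)\neq0 ,
\]
as required. \qed

\begin{center}
{\bf Proof of Lemma \ref{curve}.}
\end{center}

By Riesz's lemma for finite-dimensional subspaces, we can choose
inductively $e_0,e_1,\ldots\in Y$ such that
\[
\|e_n\|=\dist(e_n,E_n)=2,\qquad\text{where }
E_n=\operatorname{span}\{e_j:j<n\}.
\]
(Take a vector outside $E_n$, subtract a nearest point of $E_n$, and
rescale.) Let $\sigma:\R\to[0,1]$ be $C^\infty$, equal to $1$ on
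$[-\frac12,\frac12]$ and to $0$ outside $(-1,1)$, and put
\[
\gamma(t)=\sum_{n\ge0}\sigma(t-n)\,e_n .
\]
The sum is locally finite, with at most two nonzero terms at each
point. So $\gamma$ is $C^\infty$, and $\gamma$ and $\gamma'$ are
bounded.

Let $0\le s\le t-2$, and let $n$ be the integer part of $t$. Then
$\gamma(s)\in E_n$, while $\gamma(t)=\lambda e_n+\mu e_{n+1}$ with
$\lambda,\mu\in[0,1]$ and $\max\{\lambda,\mu\}=1$. If $\mu\ge\frac12$,
then
\[
\|\gamma(t)-\gamma(s)\|\ge\dist(\mu e_{n+1},E_{n+1})=2\mu\ge1 .
\]
If $\mu<\frac12$, then $\lambda=1$ and
\[
\|\gamma(t)-\gamma(s)\|\ge\dist(e_n,E_n)-\|\mu e_{n+1}\|=2-2\mu>1 .
\]
This proves the lemma. \qed

\begin{rem}
By \eqref{key}, the bump $F$ already violates Rolle's theorem on the
open set $\{F\neq0\}$. That set may be smaller than the interior of
$\supp F$, for instance when $b$ has an isolated zero. Step 4 removes
this discrepancy, so that nothing has to be assumed about the shape or
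the sign of $b$.
\end{rem}

\section[Removing singularities]{Removing singularities. The shape of
the support}

We keep the notation of Section 2. The helix is the core of a twisted
tube like that of \cite[Theorem 2.1]{AJ}, whose coordinates can now be
written down explicitly. Once the tube is available, parts (2) and (3)
of Theorem \ref{companion} are deduced by the method of \cite{AJ}.

Write $h=(y,\rho)$ for the points of the hyperplane
$H=Y\times\R\subset X$. In $H\times\R$ consider the half-cylinders
\[
C=\{(h,t):\|h\|<\tfrac12,\ t>0\},\qquad
S=\{(h,t):\|h\|\le\tfrac13,\ t\ge1\}.
\]

\begin{prop}\label{tube}
The map
\[
\Pi(y,\rho,t)=\big(y+\gamma(t),\,(1+\rho)e^{it}\big)
\]
is a $C^\infty$ diffeomorphism of $C$ onto a bounded open set
$T\subset X$, and $\Pi$ and $\Pi^{-1}$ have bounded derivatives. If $Z$
is a closed subset of $S$, then $\Pi(Z)$ is closed in $X$.
\end{prop}

\begin{proof}
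The map $\Pi$ is the shear $(y,\rho,t)\mapsto(y+\gamma(t),1+\rho,t)$
followed by the polar coordinate map on $\frac12<r<\frac32$. Both are
local diffeomorphisms whose derivatives are bounded and have bounded
inverses, and $T$ is bounded because $\gamma$ is. If
$\Pi(y,\rho,t)=\Pi(\bar y,\bar\rho,\bar t)$, then $\rho=\bar\rho$,
$t-\bar t\in2\pi\Z$, and
$\|\gamma(t)-\gamma(\bar t)\|=\|y-\bar y\|<1$. Lemma \ref{curve} gives
$t=\bar t$, and then $y=\bar y$. So $\Pi$ is injective on $C$.

Suppose that $(h_n,t_n)\in Z$ and $\Pi(h_n,t_n)\to x$. For large $m,n$
we have $\|\gamma(t_n)-\gamma(t_m)\|<1$, so $(t_n)$ is bounded by Lemma
\ref{curve}. Along a subsequence $t_n$ converges, and the formula for
$\Pi$ shows that $h_n$ converges too. Hence $x\in\Pi(Z)$.
\end{proof}

\begin{center}
{\bf Proof of Theorem \ref{companion}.}
\end{center}

We first arrange that the bump $b$ in \eqref{b} takes values in $[0,1]$
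and is nonincreasing along rays from the origin. This is done by the
standard passage from a bump to a homogeneous function; compare
\cite[Proposition II.5.1]{DGZ}. Composing $b$ with a suitable real
function gives a $C^p$ (Lipschitz) function $b_0:X\to[0,1]$ which
equals $0$ for $\|x\|\ge\frac13$ and equals $1$ for $\|x\|\le\delta$,
for some $\delta>0$. Let
\[
q(x)=\int_0^\infty\big(1-b_0(x/u)\big)\,du .
\]
The integrand is $1$ for $u\le3\|x\|$ and $0$ for $u\ge\|x\|/\delta$.
Thus $q$ is positively homogeneous, $3\|x\|\le q(x)\le\|x\|/\delta$,
and differentiation under the integral sign shows that $q$ is $C^p$ off
the origin (with $\|q'\|\le\operatorname{Lip}(b_0)\log\frac1{3\delta}$).
Now replace $b$ by $\chi\circ q$, where $\chi$ is a nonincreasing
$C^\infty$ function equal to $1$ near $0$ and to $0$ on $[1,\infty)$.

\medskip
(1) Construct $f$ from this $b$. At most one term of $G$ is nonzero at
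any point, so $\{f>0\}=\{F>\frac14\}=\Pi(W)$, where
\[
W=\{(h,t):\theta(t)b(h)>\tfrac14\}\subset C .
\]
The maps $(h,t)\mapsto(sh,t)$, $0\le s\le1$, deform $W$ within itself
onto the half-line $\{0\}\times\{\theta>\frac14\}$. Hence $W$ and
$\Pi(W)$ are contractible.

\medskip
(2) Let $\nu:\R\to[0,1]$ be a nondecreasing $C^\infty$ function which
vanishes on $(-\infty,1]$ and equals $1$ exactly on $[2,\infty)$. The
function $w(h,t)=b(h)\nu(t)$ equals $1$ exactly on
\[
Z=\{h\in H:b(h)=1\}\times[2,\infty).
\]
This is a closed subset of $S$, and it is star-shaped about $(0,2)$. So
$D=\Pi(Z)$ is nonempty, closed and contractible. On $C\setminus Z$
define
\[
\Psi(h,t)=\Big(h,\ t+\frac{w(h,t)}{1-w(h,t)}\Big).
\]
For fixed $h$, the variable $t$ ranges over $(0,2)$ or $(0,\infty)$. The
second component of $\Psi$ equals $t$ for $t\le1$, has $t$-derivative
at least $1$, and tends to $\infty$ at the right end of this interval.
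Therefore $\Psi$ is a bijection from $C\setminus Z$ onto $C$, and a
$C^p$ diffeomorphism by the inverse function theorem. It is the
identity outside $S$.

It follows that $\Pi\circ\Psi^{-1}\circ\Pi^{-1}$ is a $C^p$
diffeomorphism of $T$ onto $T\setminus D$ which is the identity outside
$\Pi(S)$. Since $\Pi(S)$ is closed in $X$ and contained in $T$, its
extension by the identity is a $C^p$ diffeomorphism
$\Phi:X\to X\setminus D$. Conjugating by a translation and a dilation,
we may suppose that $0\in D$ and that $T$ lies in any prescribed
neighbourhood of the origin.

\medskip
(3) Take $\Phi$ as above, with $0\in D$ and
$T\subset\inte A=\{q_A<1\}$, and put
\[
f_A(x)=\theta\big(1-q_A(\Phi(x))\big).
\]
This function is $C^p$ because $\Phi$ omits the origin. As $\Phi$ maps
$T$ into $T$ and fixes all other points, $f_A$ is positive exactly on
$\inte A$, so its support is $A$. For $v\neq0$ we have
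$q_A'(v)(v)=q_A(v)>0$, and each $\Phi'(x)$ is an isomorphism. By the
chain rule, $f_A'(x)\neq0$ for all $x\in\inte A$. \qed

\begin{thebibliography}{9}

\bibitem{AGJ}
D. Azagra, J. G\'omez and J. A. Jaramillo,
\emph{Rolle's theorem and negligibility of points in infinite
dimensional Banach spaces},
J. Math. Anal. Appl. \textbf{213} (1997), 487--495.

\bibitem{AJ}
D. Azagra and M. Jim\'enez-Sevilla,
\emph{The failure of Rolle's theorem in infinite-dimensional Banach
spaces}, J. Funct. Anal. \textbf{182} (2001), 207--226.
Results are numbered here as in the preprint \emph{Rolle's theorem is
either false or trivial in infinite-dimensional Banach spaces},
arXiv:math/0002108.

\bibitem{AJ2}
D. Azagra and M. Jim\'enez-Sevilla,
\emph{Geometrical and topological properties of bumps and starlike
bodies in Banach spaces}, Extracta Math. \textbf{17} (2002), 151--200.

\bibitem{AM}
D. Azagra and A. Montesinos,
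\emph{On diffeomorphisms deleting weakly compacta in Banach spaces},
arXiv:math/0208160.

\bibitem{DG}
R. Dahmen and H. Gl\"ockner,
\emph{Bounded solutions of finite lifetime to differential equations in
Banach spaces}, arXiv:1402.1692.

\bibitem{DGZ}
R. Deville, G. Godefroy and V. Zizler,
\emph{Smoothness and renormings in Banach spaces},
Pitman Monographs and Surveys in Pure and Applied Mathematics 64,
Longman, 1993.

\bibitem{GB}
M. Garc\'ia-Bravo,
\emph{Extraction of critical points of smooth functions on Banach
spaces}, arXiv:1905.04087.

\bibitem{Hay}
R. Haydon,
\emph{Trees in renorming theory},
Proc. London Math. Soc. \textbf{78} (1999), 541--584.

\bibitem{Shk}
S. A. Shkarin,
\emph{On Rolle's theorem in infinite-dimensional Banach spaces},
Mat. Zametki \textbf{51} (1992), 128--136.

\end{thebibliography}

\end{document}
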